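# STRONG CONSISTENCY OF THE DRIFT ESTIMATOR FOR FRACTIONAL STOCHASTIC EQUATIONS: A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Tudor and Viens on the strong consistency of the maximum likelihood estimator (MLE) for the drift parameter of an equation driven by fractional Brownian motion. Once the likelihood is written down, the proof reduces to Markov's inequality, the Cauchy–Schwarz inequality and the martingale law of large numbers, and it is the same for every Hurst parameter. A further recurrence argument removes their nondegeneracy condition: the MLE is strongly consistent for every Lipschitz drift which is not identically zero.

**1. Introduction.** Fractional Brownian motion (fBm) is the basic Gaussian model for noise with memory. Equations driven by it have solutions which are in general neither Markov processes nor semimartingales, so the usual tools for studying estimators over a long time are not directly available.

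For ordinary diffusions, drift estimation from a continuous record is classical (see [8]). In dimension one, Mishura [10] showed that the MLE of a multiplicative drift parameter is strongly consistent without any ergodicity assumption.

The fractional version of that model is

$$X_t=\theta\int_0^t b(X_s)\,ds+B_t,\qquad t\ge0, \tag{1}$$

where $B$ is a fBm with known Hurst parameter $H\in(0,1)$, the function $b$ is Lipschitz and $\theta\in\mathbb R$ is unknown. Kleptsyna and Le Breton [6] treated linear $b$ with $H>1/2$. Tudor and Viens [16] proved strong consistency for nonlinear $b$ under a small-ball condition (C), recalled in Section 4. Their Theorem 2 covers $H<1/2$, and their Theorem 3 covers $H>1/2$ under the strongest form of (C).

The whole difficulty is to show that the observed information tends to infinity. The later consistency result [7, Proposition 1] takes this as a hypothesis. The works [2, 9] on local asymptotic normality and [4] on least squares assume a dissipative drift. We know of no earlier proof under (C) other than that of [16].

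Our results hold for all $H\in(0,1)$ and all real $\theta$:

- we reprove Theorems 2 and 3 of [16], under a hypothesis weaker than (C) (Theorem 1);
- as a complement, we show that it is enough to assume $b\not\equiv0$ (Theorem 2).

The argument of [16] bounds the information from below on short intervals along a sparse sequence of times. It needs the Borel–Cantelli lemma, almost sure bounds on the supremum and the modulus of continuity of a fractional transform of $b(B)$, a balancing of exponents, and a separate treatment of $H>1/2$. We replace all of this by an average over time, inequality (9). A second inequality, (8), passes from $\theta=0$ to any $\theta$, and also fills a gap in [16] (Remark 1). We use no result of [16], and we derive the likelihood without Gaussian exponential moment estimates.

Several ingredients are borrowed. The estimator and the reduction to the divergence of the information are as in [6, 16]. The stopping argument for the likelihood is the classical one of [8, Chapter 7]. The qualitative content of (8) is an instance of the singularity criterion of Kabanov, Liptser and Shiryaev [5]. Lemma 2, which serves only for Theorem 2, adapts the Kesten–Spitzer–Whitman argument on the range of a random walk [15, Section 4] and is a form of Atkinson's recurrence theorem [1].

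Section 2 lists the standard facts we use, and Section 3 constructs the MLE. Section 4.1 proves the Tudor–Viens theorem. The rest is not needed for that proof: Section 4.2 removes condition (C), and Section 5 comments on discretization.

**2. Preliminaries on fBm and fractional calculus.** A fBm is a continuous centered Gaussian process with covariance

$$R(t,s)=\tfrac12\big(t^{2H}+s^{2H}-|t-s|^{2H}\big).$$

It is $H$-self-similar, it has stationary increments, and its paths are locally Hölder of every order less than $H$. We use two standard facts (see [3, 12] and [11, Section 5.1.3]).

First, there are deterministic functions $K(t,\cdot)\in L^2(\mathbb R_+)$, vanishing outside $[0,t]$, with $\langle K(t,\cdot),K(s,\cdot)\rangle=R(t,s)$, such that for any Wiener process $W$,

$$B_t=\int_0^tK(t,s)\,dW_s \tag{2}$$

is a fBm with the same completed natural filtration as $W$. We take the noise in (1) in this form.

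Second, the kernel can be inverted. Put $\alpha=H-1/2$, and let $D_{0+}^\alpha$ be the Riemann–Liouville derivative, understood as a fractional integral when $\alpha<0$. For $f$ Hölder on $[0,T]$ of some order greater than $\max(\alpha,0)$, the function

$$q(t)=c_H\,t^{\alpha}D_{0+}^{\alpha}\big(s^{-\alpha}f(s)\big)(t)
=t^{-\alpha}\Big[c_H'f(t)+c_H''\int_0^1\frac{f(t)-f(tu)}{u^{\alpha}(1-u)^{1+\alpha}}\,du\Big] \tag{3}$$

satisfies $\int_0^tK(t,s)q(s)\,ds=\int_0^tf(s)\,ds$ for $t\le T$. The constants depend only on $H$. The bracket in (3) is bounded and $\alpha<1/2$, so $q\in L^2([0,T])$.

From Itô calculus we use Girsanov's theorem, only for integrands whose $L^2$ norm in time is bounded by a constant. We also use the law of large numbers: if $M$ is a continuous local martingale with $\langle M\rangle_\infty=\infty$ a.s., then $M_t/\langle M\rangle_t\to0$ a.s. See [14, Chapters V and VIII].

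**3. The maximum likelihood estimator.**

HYPOTHESIS. Throughout, $b$ is Lipschitz. This covers the assumption of [16] that $b$ has a bounded derivative.

Picard iteration gives a unique adapted solution $X$ of (1). Since $X-B$ is $C^1$, the paths of $X$ are also locally Hölder of every order less than $H$. For any such path $x$, let $Q(x)$ be the function (3) with $f=b\circ x$. Then $Q_t(x)$ depends only on $x|_{[0,t]}$, and

$$\int_0^tK(t,s)Q_s(x)\,ds=\int_0^tb(x_s)\,ds,\qquad I_t(x):=\int_0^tQ_s(x)^2\,ds<\infty. \tag{4}$$

Set

$$Z_t=W_t+\theta\int_0^tQ_s(X)\,ds,\qquad M_t=\int_0^tQ_s(X)\,dW_s.$$

The estimator of [16, formula (23)], defined as soon as $I_T(X)>0$, is

$$\theta_T=\frac{\int_0^TQ_s(X)\,dZ_s}{I_T(X)}=\theta+\frac{M_T}{\langle M\rangle_T}. \tag{5}$$

Since $W$ and $B$ generate the same filtration, there is a Borel functional $S_T$ on $C([0,T])$ with $S_T(B)=\int_0^TQ_s(B)\,dW_s$ a.s. This identity depends only on the law of $W$, so it holds for every Wiener process and its fBm (2). Define the functional

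$$L_T^\theta=\exp\big(\theta S_T-\tfrac12\theta^2I_T\big).$$

PROPOSITION 1. *For all $\theta\in\mathbb R$ and $T>0$, we have $S_T(X)=\int_0^TQ_s(X)\,dZ_s$ a.s., and*

$$\mathbf E[F(X)]=\mathbf E[F(B)L_T^\theta(B)] \tag{6}$$

*for every Borel $F\ge0$ on $C([0,T])$. Hence $\theta_T=S_T(X)/I_T(X)$ is the MLE based on $X|_{[0,T]}$.*

PROOF. Fix $N>0$ and let $\tau=\inf\{t:I_t(X)\ge N\}$. Since $\langle M\rangle_{T\wedge\tau}\le N$, Girsanov's theorem shows that $\tilde W_t=W_t+\theta\int_0^{t\wedge\tau}Q_s(X)\,ds$ is a Wiener process on $[0,T]$ under the equivalent probability

$$d\tilde{\mathbf P}=\exp\big(-\theta M_{T\wedge\tau}-\tfrac12\theta^2I_{T\wedge\tau}(X)\big)\,d\mathbf P.$$

By (1) and (4), its fBm $\tilde B_t=\int_0^tK(t,s)\,d\tilde W_s$ coincides with $X$ on $[0,T\wedge\tau]$. Therefore

$$\{I_T(X)<N\}=\{\tau>T\}=\{I_T(\tilde B)<N\}.$$

On this event $(\tilde B,\tilde W)=(X,Z)$ on $[0,T]$. By locality of the Itô integral, we have there $S_T(X)=\int_0^TQ_s(X)\,dZ_s=M_T+\theta I_T(X)$, and so $d\mathbf P/d\tilde{\mathbf P}=L_T^\theta(\tilde B)$. Thus

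$$\mathbf E[F(X);\,I_T(X)<N]=\tilde{\mathbf E}[(FL_T^\theta)(\tilde B);\,I_T(\tilde B)<N]=\mathbf E[(FL_T^\theta)(B);\,I_T(B)<N].$$

Both claims follow on letting $N\to\infty$. $\square$

**4. Asymptotic behavior of the maximum likelihood estimator.** In our notation, the condition of [16] reads:

(C) For some $t_0,K_b>0$ and $\gamma<1/(1+H)$,
$$\mathbf P\big[|Q_t(B)|<\varepsilon\sqrt t\,\big]\le K_b\,\varepsilon\,t^{\gamma H}\qquad\text{for all }t\ge t_0,\ \varepsilon>0.$$

4.1. *The theorem of Tudor and Viens.*

THEOREM 1. *Let $H\in(0,1)$. Assume* (C), *or only that*

$$p(t):=\mathbf P\big[|Q_t(B)|<1\big]\longrightarrow0\qquad(t\to\infty). \tag{7}$$

*Then, for every $\theta\in\mathbb R$, $\theta_T\to\theta$ almost surely as $T\to\infty$.*

We first reduce the problem to the equation without drift.

LEMMA 1. *If $I_\infty(B)=\infty$ a.s., then $\theta_T\to\theta$ a.s. for every $\theta\in\mathbb R$.*

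PROOF. We have $(L_T^\theta)^2=e^{\theta^2I_T}L_T^{2\theta}$, and $\mathbf E[L_T^{2\theta}(B)]=1$ by (6) with parameter $2\theta$. By (6) and the Cauchy–Schwarz inequality,

$$\mathbf P[I_T(X)\le N]^2=\mathbf E\big[L_T^\theta(B);\,I_T(B)\le N\big]^2\le e^{\theta^2N}\,\mathbf P[I_T(B)\le N]. \tag{8}$$

Letting $T\to\infty$ gives $\mathbf P[I_\infty(X)\le N]=0$ for every $N$. So $\langle M\rangle_\infty=I_\infty(X)=\infty$ a.s., and the law of large numbers applies to (5). $\square$

PROOF OF THEOREM 1. Condition (C) with $\varepsilon=t^{-1/2}$ gives $p(t)\le K_b\,t^{\gamma H-1/2}$. This implies (7), because $\gamma H<H/(1+H)<1/2$.

If $I_\infty(B)\le N$, the set $\{t:|Q_t(B)|\ge1\}$ has Lebesgue measure at most $N$. Hence, for $T>N$, Markov's inequality gives

$$\mathbf P[I_\infty(B)\le N]\le\mathbf P\Big[\int_0^T1_{\{|Q_t(B)|<1\}}\,dt\ge T-N\Big]\le\frac1{T-N}\int_0^Tp(t)\,dt. \tag{9}$$

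By (7), the right-hand side tends to $0$ as $T\to\infty$. Thus $I_\infty(B)=\infty$ a.s., and Lemma 1 applies. $\square$

REMARK 1. Step 1 of the proof of Theorem 2 in [16] replaces $X$ by a fBm on the ground that their laws are equivalent. They are equivalent on each bounded interval, but $\{I_\infty=\infty\}$ is an event about the whole half-line. There the two laws are singular when $\theta\ne0$, since $S_n/I_n$ tends to $\theta$ under one and to $0$ under the other. Inequality (8) justifies the replacement.

4.2. *Arbitrary nonzero drift.* If $b\equiv0$, the law of $X$ does not depend on $\theta$. This is the only obstruction to consistency.

THEOREM 2. *Let $H\in(0,1)$ and $b\not\equiv0$. Then, for every $\theta\in\mathbb R$, $\theta_T\to\theta$ almost surely.*

In particular, the Malliavin calculus used in [16] to verify (C) is not needed for consistency. The proof rests on the fact that a fBm nearly repeats its initial segment at arbitrarily late times.

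LEMMA 2. *Fix $T>0$. Almost surely, there are integers $n_j\to\infty$ such that $\sup_{s\le T}|B_{n_j+s}-B_s|\to0$.*

PROOF. Fix an integer $j\ge1$ and a ball $U$ of radius $1/j$ in $C([0,T])$. Call a time $n\in\{0,j,2j,\dots\}$ *marked* if $(B_{n+s}-B_n)_{s\le T}\in U$. Call it *final* if it is marked and no marked $m>n$ satisfies $|B_m-B_n|<1/j$. By stationarity of the increments, the probability $\rho$ that $n$ is final does not depend on $n$.

The values of $B$ at distinct final times differ by at least $1/j$. Counting the final times less than $kj$ and taking expectations, we get

$$k\rho\le1+2j\,\mathbf E\sup_{t\le kj}|B_t|=1+2j(kj)^H\,\mathbf E\sup_{t\le1}|B_t|.$$

The last expectation is finite and $H<1$, so letting $k\to\infty$ gives $\rho=0$.

Cover $C([0,T])$ by countably many such balls. Almost surely, time $0$ is marked for one of them and final for none. For that ball there is a marked $n_j\ge j$ with $|B_{n_j}|<1/j$, and then $\sup_{s\le T}|B_{n_j+s}-B_s|\le3/j$. $\square$

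PROOF OF THEOREM 2. By Lemma 1, it suffices to show that $A=\{I_\infty(B)<\infty\}$ is a null event.

*Step* 1: *late integrals of $b(B)$ are small on $A$.* Fix $T>0$ and put $k_n=K(n+T,\cdot)-K(n,\cdot)$. These functions have norm $T^H$ in $L^2(\mathbb R_+)$ and lie in the span of the $K(u,\cdot)$. For each fixed $u$,

$$\langle k_n,K(u,\cdot)\rangle=R(n+T,u)-R(n,u)=O(n^{2H-2})\longrightarrow0,$$

since this is a second difference of the function $t^{2H}/2$ near $t=n$. Hence $k_n\to0$ weakly in $L^2(\mathbb R_+)$. On $A$ we have $Q(B)\in L^2(\mathbb R_+)$, so (4) gives

$$\int_0^Tb(B_{n+s})\,ds=\langle k_n,Q(B)\rangle\longrightarrow0.$$

*Step* 2: *conclusion.* Along the sequence of Lemma 2, the same integrals converge to $\int_0^Tb(B_s)\,ds$. So, almost surely on $A$, this integral vanishes for all rational $T>0$, and therefore $b(B_t)=0$ for all $t$. But $B$ almost surely takes every real value, by continuity and the law of the iterated logarithm [13],

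$$\limsup_{t\to\infty}\frac{\pm B_t}{t^H\sqrt{2\log\log t}}=1\qquad\text{a.s.}$$

Since $b\not\equiv0$, we conclude that $\mathbf P[A]=0$. $\square$

**5. A remark on discretization.** Theorem 4 of [16] asserts that, under (C) with $\gamma=0$, consistency also holds for the fixed-step version of (5),

$$\bar\theta_n=\frac{\sum_{m\le n}Q_m(X)(Z_{m+1}-Z_m)}{\sum_{m\le n}Q_m(X)^2}.$$

We do not reprove this supplementary statement, because it fails in that generality.

Take $H<1/2$, $b(x)=x$ and $\theta>0$. For a constant $c>0$, formula (3) becomes

$$Q_t(x)=c\int_0^t(1-v/t)^{1/2-H}v^{-1/2-H}x_{t-v}\,dv.$$

Thus $Q_t(B)/\sqrt t$ is a centered Gaussian variable whose variance does not depend on $t$. The variance is positive because $R>0$ on $(0,\infty)^2$, so (C) holds with $\gamma=0$.

Solving (1) gives $e^{-\theta t}X_t\to\xi:=\theta\int_0^\infty e^{-\theta s}B_s\,ds$ a.s., and $\xi$ is again a nondegenerate Gaussian variable. By dominated convergence,

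$$e^{-\theta t}Q_t(X)\longrightarrow\eta:=c\,\xi\int_0^\infty v^{-1/2-H}e^{-\theta v}\,dv\ne0\qquad\text{a.s.}$$

The definition of $Z$ then gives $e^{-\theta m}(Z_{m+1}-Z_m)\to\eta(e^\theta-1)$. Consequently $\bar\theta_n\to e^\theta-1\ne\theta$ almost surely.

## REFERENCES

[1] ATKINSON, G. (1976). Recurrence of co-cycles and random walks. *J. London Math. Soc. (2)* **13** 486–488.

[2] CHIBA, K. (2018). LAN property for stochastic differential equations driven by fractional Brownian motion of Hurst parameter $H\in(1/4,1/2)$. arXiv:1804.04108.

[3] DECREUSEFOND, L. and ÜSTÜNEL, A. S. (1999). Stochastic analysis of the fractional Brownian motion. *Potential Anal.* **10** 177–214.

[4] HU, Y., NUALART, D. and ZHOU, H. (2018). Drift parameter estimation for nonlinear stochastic differential equations driven by fractional Brownian motion. arXiv:1803.01032.

[5] KABANOV, YU. M., LIPTSER, R. S. and SHIRYAEV, A. N. (1978, 1979). Absolute continuity and singularity of locally absolutely continuous probability distributions I, II. *Mat. Sb.* **107** and **108**.

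[6] KLEPTSYNA, M. L. and LE BRETON, A. (2002). Statistical analysis of the fractional Ornstein–Uhlenbeck type process. *Stat. Inference Stoch. Process.* **5** 229–248.

[7] KOZACHENKO, Y., MELNIKOV, A. and MISHURA, Y. (2011). On drift parameter estimation in models with fractional Brownian motion. arXiv:1112.2330.

[8] LIPTSER, R. S. and SHIRYAEV, A. N. (2001). *Statistics of Random Processes* I, II, 2nd ed. Springer, Berlin.

[9] LIU, Y., NUALART, E. and TINDEL, S. (2019). LAN property for stochastic differential equations with additive fractional noise and continuous time observation. *Stochastic Process. Appl.* **129** 2880–2902.

[10] MISHURA, Y. (2013). Standard maximum likelihood drift parameter estimator in the homogeneous diffusion model is always strongly consistent. arXiv:1306.1296.

[11] NUALART, D. (2006). *The Malliavin Calculus and Related Topics*, 2nd ed. Springer, Berlin.

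[12] NUALART, D. and OUKNINE, Y. (2002). Regularization of differential equations by fractional noise. *Stochastic Process. Appl.* **102** 103–116.

[13] OREY, S. (1972). Growth rate of certain Gaussian processes. In *Proc. Sixth Berkeley Symp. Math. Statist. Probab.* **2** 443–451. Univ. California Press, Berkeley.

[14] REVUZ, D. and YOR, M. (1999). *Continuous Martingales and Brownian Motion*, 3rd ed. Springer, Berlin.

[15] SPITZER, F. (1976). *Principles of Random Walk*, 2nd ed. Springer, New York.

[16] TUDOR, C. A. and VIENS, F. G. (2007). Statistical aspects of the fractional stochastic calculus. *Ann. Statist.* **35** 1183–1212. arXiv:math/0609295.
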